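\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The Sobolev embedding for measurable exponents]
{The Sobolev embedding theorem for measurable variable exponents on
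metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the variable exponents for which the Sobolev embedding
theorem holds. Let $X$ be a geometrically doubling metric space with a
measure such that $\mu(B(x,r))\le Cr^n$, and let $\pp$ be any
measurable exponent with $0<p_-\le p_+<n/s$. We prove that the
Haj{\l}asz--Sobolev space $M^{s,\pp}(X)$ embeds in $L^\qq(X)$,
$1/\pp-1/\qq=s/n$, if and only if
$\|\chi_B\|_\qq\le Cr^{-s}\|\chi_{2B}\|_\pp$ for all balls of radius
$r\le1$. The exponent need not be continuous and the maximal operator
need not be bounded. For the classical space $W^{1,\pp}(\Omega)$ the
same condition is necessary, and it is sufficient on bounded uniform
domains if $\pp$ is uniformly log-H\"older continuous in the interior.
For arbitrary open sets and measurable exponents we give a necessary
and sufficient capacitary condition. It reduces to Maz'ya's criterion
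in the plane, but not when $n\ge3$: there the weak type Sobolev
inequality does not imply the strong one.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Sobolev embedding theorem in the
scale of variable Lebesgue spaces. Given an open set
$\Omega\subset\R^n$, $n\ge2$, and an exponent $\pp$ with
$1\le p_-\le p_+<n$, define $\qq$ by $1/\pp-1/\qq=1/n$. We ask when
\begin{equation}\label{sob}
\|u\|_\qq\le C\big(\|u\|_\pp+\|\nabla u\|_\pp\big),
\qquad u\in W^{1,\pp}(\Omega),
\end{equation}
and we ask the same question on metric measure spaces. Background on
these spaces can be found in \cite{CF,DHHR}.

The question is as old as the modern theory. Kov\'a\v{c}ik and
R\'akosn\'ik \cite{KR} showed that \eqref{sob} can fail, and it can do
so even for uniformly continuous exponents \cite{DHN,CLO}. On regular
domains it was proved for Lipschitz exponents in \cite{ER}, for
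log-H\"older continuous exponents in \cite{D04,HH}, and under
hypotheses on the maximal operator in \cite{CFMP}; see also
\cite{CCF,CD}. On metric spaces, embeddings with log-H\"older
exponents were obtained in \cite{HHL}. Cruz-Uribe and Shukla \cite{CS}
proved the underlying estimates for the fractional operators $M_\eta$
and $I_\eta$ on spaces of homogeneous type, again for log-H\"older
exponents. More recently, Cruz-Uribe, L\'opez-Garc\'ia and Ojea
\cite{CLO} relaxed the regularity required in the interior of the
domain, and asked for which domains and which weaker continuity
conditions such inequalities hold. Necessary conditions on the measure
or the domain are known for constant exponents \cite{AGH} and for
log-H\"older exponents \cite{GKP}. We know of no earlier
characterization of the exponents themselves.

The maximal operator cannot provide one. The exponents for which it is
bounded are by now well understood \cite{D05,L26,Sh}. However, a jump
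of $\pp$ across a hyperplane makes the maximal and fractional integral
operators unbounded, while \eqref{sob} remains true on $\R^n$. We
replace the fractional integral by the much smaller operator
\[
J_sh(x)=s\int_0^1\Big(\inf_{B(x,r)}h\Big)\,r^{s-1}\,dr,\qquad h\ge0,
\]
in which averages have become infima. Our main result solves the
problem for Haj{\l}asz--Sobolev spaces. Definitions are collected in
Section~\ref{prelim}.

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a geometrically doubling metric measure space such
that, for some $n>0$,
\begin{equation}\label{growth}
\mu(B(x,r))\le C_\mu r^n,\qquad x\in X,\ r>0.
\end{equation}
Given $0<s\le1$, let $\pp$ be measurable with $0<p_-\le p_+<n/s$, and
define $\qq$ by $1/\pp-1/\qq=s/n$. The following are equivalent.
\begin{enumerate}
\item There is a constant $C_S$ such that for every ball $B$ of radius
$r\le1$,
\begin{equation}\label{ball}
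\|\chi_B\|_\qq\le C_S\,r^{-s}\|\chi_{2B}\|_\pp .
\end{equation}
\item $\|J_sh\|_\qq\le C\|h\|_\pp$ for every measurable
$h:X\to[0,\infty]$.
\item $\|u\|_\qq\le C\|u\|_{M^{s,\pp}(X)}$ for every
$u\in M^{s,\pp}(X)$.
\end{enumerate}
\end{theorem}

We call \eqref{ball} the \emph{ball condition}. It says that the
embedding holds for one bump function per ball. No regularity of $\pp$
is assumed, locally or at infinity, and $\mu$ need not be doubling.
The theorem applies to every open subset of $\R^n$ and, after the usual
change of distance, to every space of homogeneous type without atoms
(Remark~\ref{rem:sht}). By contrast, the analogous condition on single
cubes does not characterize the boundedness of the maximal operator
\cite[Theorem~5.3.4]{DHHR}.

For constant exponents \eqref{ball} amounts to the lower bound
$\mu(B(x,r))\ge cr^n$. In that case the equivalence of (1) and (3) is
due to Haj{\l}asz \cite{H} and to Alvarado, G\'orka and Haj{\l}asz
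\cite{AGH}, who need neither \eqref{growth} nor geometric doubling.
The difficulty for variable exponents is that \eqref{ball} describes
each ball at only one height. If $\pp$ oscillates strongly on the ball,
homogeneity does not carry this information to other heights. We
overcome this by a De Giorgi iteration, which shows that the points
where $\pp$ is large can be removed from the right side of
\eqref{ball}. We then sum over scales using a hole-filling argument
and an estimate in the spirit of Welland's inequality \cite{W,CS}.

One consequence is that a one-sided log-H\"older condition, imposed on
a fixed fraction of each ball, is enough.

\begin{cor}\label{cor:onesided}
In the setting of Theorem~\ref{thm:main}, suppose that for almost every
$x$ and every $0<r\le1$,
\[
\mu\Big(\Big\{y\in B(x,r):p(y)\ge p(x)-\frac{C_0}{\log(e/r)}\Big\}\Big)
\ge c_0r^n .
\]
Then $M^{s,\pp}(X)$ embeds in $L^\qq(X)$.
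\end{cor}

We turn to the classical inequality \eqref{sob}. It always implies the
ball condition on $X=\Omega$ with $s=1$. Our next result gives the
converse for exponents that are regular inside the domain and
unrestricted at its boundary, a situation complementary to that of
\cite{CLO}. We write $d_\Omega(x)=\dist(x,\partial\Omega)$.

\begin{theorem}\label{thm:uniform}
Let $\Omega\subset\R^n$ be a bounded uniform domain, for instance a
Lipschitz domain. Let $1\le p_-\le p_+<n$, and suppose that
\begin{equation}\label{intLH}
|p(x)-p(y)|\le\frac{C_0}{\log(e+1/|x-y|)}
\quad\text{if } x\in\Omega,\ |x-y|\le \frac{d_\Omega(x)}2 .
\end{equation}
The following are equivalent.
\begin{enumerate}
\item The Sobolev inequality \eqref{sob} holds.
\item The ball condition holds on $X=\Omega$ with $s=1$.
\item For every $K\ge1$,
$\displaystyle\sup_{x\in\Omega}\int_{\Omega\cap B(x,Kd_\Omega(x))}
d_\Omega(x)^{-nq(y)/q(x)}\,dy<\infty$.
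\end{enumerate}
\end{theorem}

The criterion is easy to apply. If $q(x)=\exp\psi(\log\log(1/|x|))$
near the origin, with $\psi$ smooth and periodic, then \eqref{sob}
holds exactly when $\max\psi'<1$, however negative $\psi'$ may be
(Example~\ref{ex:radial}).

On a general open set, capacities are needed even for constant
exponents. In that case Maz'ya \cite{Maz} showed that \eqref{sob} is
equivalent to an isocapacitary inequality, or equivalently to the weak
type inequality
\begin{equation}\label{weak}
\sup_{\lambda>0}\lambda\|\chi_{\{|u|\ge\lambda\}}\|_\qq
\le C\big(\|u\|_\pp+\|\nabla u\|_\pp\big),\qquad u\in W^{1,\pp}(\Omega).
\end{equation}
For measurable $F\subset\Omega$ and $\lambda>0$, let $\capa(F,\lambda)$
be the infimum of
\[
\E(v)=\int_\Omega\big(|v(x)|^{p(x)}+|\nabla v(x)|^{p(x)}\big)\,dx
\]
over all $v\in W^{1,\pp}(\Omega)$ such that $v\ge\lambda$ a.e.\ on $F$.

\begin{theorem}\label{thm:cap}
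Let $\Omega\subset\R^n$ be open and let $\pp$ be measurable with
$1\le p_-\le p_+<n$. Then \eqref{sob} holds if and only if there are a
constant $C$ and a summable sequence $\{\beta_k\}_{k\ge0}$ of
non-negative numbers such that
\begin{equation}\label{isocap}
\int_F2^{kq(x)}\,dx\le C\capa(F,2^k)+\beta_k
\quad\text{whenever }\capa(F,2^k)\le1 .
\end{equation}
If there is $r_0>0$ such that $p(x)\le q(y)$ for $|x-y|<r_0$, then
\eqref{sob} is also equivalent to \eqref{weak}. This is the case for
every uniformly continuous exponent, and for every measurable exponent
when $n=2$.
\end{theorem}

The proof is short. It combines Maz'ya's truncation with summable error
terms of the kind introduced by Diening \cite{D05}. Inequality
\eqref{weak} gives \eqref{isocap} with bounded $\beta_k$, and our last
theorem shows that the gap between bounded and summable is real. Thus
Maz'ya's criterion is false for variable exponents.

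\begin{theorem}\label{thm:counter}
Let $n\ge3$. There exist a bounded domain $\Omega\subset\R^n$ and an
exponent $\pp$ on $\R^n$, $1<p_-\le p_+<n$, such that the maximal
operator is bounded on $L^\pp(\R^n)$ and \eqref{weak} holds, but
$W^{1,\pp}(\Omega)\not\subset L^\qq(\Omega)$.
\end{theorem}

\begin{remark}
We treat only the range $p_+<n/s$, and we make no claim about
Theorem~\ref{thm:main} without \eqref{growth}. For the classical
gradient, our criterion is explicit in the setting of
Theorem~\ref{thm:uniform}; in general it is capacitary.
\end{remark}

Section~\ref{prelim} contains definitions and the first consequences
of the ball condition. Theorem~\ref{thm:main} and
Corollary~\ref{cor:onesided} are proved in Section~\ref{sec:main}.
Theorems~\ref{thm:uniform}, \ref{thm:cap} and~\ref{thm:counter} are
proved in Sections~\ref{sec:uniform}, \ref{sec:cap}
and~\ref{sec:counter}.

The letters $C$ and $c$ stand for positive constants that depend only
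on the data in the hypotheses and may vary from one occurrence to the
next. We abbreviate $\int_Ef(x)^{p(x)}\,d\mu(x)$ to $\int_Ef^p$, and we
write $u_E=\fint_Eu$ for the mean of $u$ on $E$.

\section{Preliminary results}\label{prelim}

Until the end of Section~\ref{sec:main}, $X$, $s$, $\pp$ and $\qq$ are
as in Theorem~\ref{thm:main}, and $\eta=s/n$. In the later sections $X$
is an open subset of $\R^n$ with Lebesgue measure, and $s=1$.

\subsection*{Metric measure spaces}
By a metric measure space we mean a metric space with a Borel measure
that is positive and finite on balls. Balls are open and have a fixed
center and radius, and $tB(x,r)=B(x,tr)$.

\begin{definition}
A metric space is \emph{geometrically doubling} if there are $C$ and
$D$ such that for $0<r\le R$, every $r$-separated subset of a ball of
radius $R$ has at most $C(R/r)^D$ points.
\end{definition}

Taking a maximal such subset, we see that a ball of radius $R$ is
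covered by at most $C(R/r)^D$ balls of radius $r$ centered in it.

\begin{remark}\label{rem:sht}
Let $X$ be a space of homogeneous type without atoms, and let
$\varrho(x,y)$ be the infimum of $\mu(B)$ over balls containing $x$ and
$y$. By \cite{MS}, the $\varrho$-balls of radius $r$ have measure
comparable to $\min\{r,\mu(X)\}$, and $\varrho^\alpha$ is comparable to
a metric for some $0<\alpha\le1$. For this metric the hypotheses of
Theorem~\ref{thm:main} hold with $n=1/\alpha$. Its $s$-th power is
comparable to $\mu(B(x,d(x,y)))^\eta$, which is the normalization of
the fractional operators in \cite{CS}.
\end{remark}

\subsection*{Variable Lebesgue spaces}
Let $p_-(E)$ and $p_+(E)$ be the essential infimum and supremum of
$\pp$ on $E$, and let $p_\pm=p_\pm(X)$. After a change on a null set,
$p_-\le p(x)\le p_+$ everywhere. The quasi-norm of $L^\pp(X)$ is
\[
\|f\|_\pp=\inf\Big\{\lambda>0:\int_X|f/\lambda|^p\le1\Big\}.
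\]
If $0<\|f\|_\pp<\infty$, the integral equals $1$ at
$\lambda=\|f\|_\pp$. Hence, if $\|f\|_\pp\le1$ and $t_1\le\pp\le t_2$
wherever $f\neq0$, then
\begin{equation}\label{normmod}
\|f\|_\pp^{t_2}\le\int_X|f|^p\le\|f\|_\pp^{t_1}.
\end{equation}
If we only know that $\|f\|_\pp\le C$, then \eqref{normmod} holds up to
constants. With $\nu=\min\{1,p_-\}$ we have
$\|f+g\|_\pp^\nu\le\|f\|_\pp^\nu+\|g\|_\pp^\nu$. The same facts hold
for $\qq$.

Since $\eta p+p/q=1$, for all $\lambda,r>0$ we have the pointwise
identity
\begin{equation}\label{identity}
\lambda^q=(\lambda r^{-s})^p\,(\lambda^qr^n)^{\eta p}.
\end{equation}

\begin{lemma}\label{lem:holder}
If $\mu(E)<\infty$, then
$\|\chi_E\|_\pp\le C\mu(E)^\eta\|\chi_E\|_\qq$.
\end{lemma}

\begin{proof}
Let $m=\mu(E)>0$ and $\tau=\|\chi_E\|_\qq$. Then
\[
(m^{-\eta}\tau^{-1})^p=(m^{-1})^{\eta p}(\tau^{-q})^{p/q}
\le m^{-1}+\tau^{-q},
\]
and the integral of the right side over $E$ is at most $2$.
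\end{proof}

\begin{lemma}\label{lem:freeze}
Let $0<r\le1$ and $p_-\le t\le p_+$. If $\mu(E)\le Cr^n$ and
$\pp\le t+C/\log(e/r)$ a.e.\ on $E$, then $\|\chi_E\|_\pp\le C'r^{n/t}$.
If $\mu(E)\ge cr^n$ and $\pp\ge t-C/\log(e/r)$ a.e.\ on $E$, then
$\|\chi_E\|_\pp\ge c'r^{n/t}$. The same holds for $\qq$.
\end{lemma}

\begin{proof}
On $E$, the function $r^{-np/t}$ is at most a constant times $r^{-n}$
in the first case, and at least a constant times $r^{-n}$ in the
second.
\end{proof}

\subsection*{Sobolev spaces and the operator $J_s$}
The space $W^{1,\pp}(\Omega)$ consists of the functions in
$L^\pp(\Omega)$ whose weak gradient is in $L^\pp(\Omega)$.

\begin{definition}
A measurable function $g\ge0$ is an \emph{$s$-gradient} of $u$ if
\begin{equation}\label{hajlasz}
|u(x)-u(y)|\le d(x,y)^s\big(g(x)+g(y)\big)
\end{equation}
for all $x,y$ outside a null set. The space $M^{s,\pp}(X)$ consists of
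those $u$ for which $\|u\|_{M^{s,\pp}(X)}=\|u\|_\pp+\inf_g\|g\|_\pp$ is
finite, where the infimum is over all $s$-gradients.
\end{definition}

Given $h:X\to[0,\infty]$, let
$\delta(x,t)=\min\{1,\dist(x,\{h\le t\})\}$, where the distance to the
empty set is infinite. This function is $1$-Lipschitz in $x$ and
non-increasing in $t$. By Fubini's theorem,
$J_sh(x)=\int_0^\infty\delta(x,t)^s\,dt$. Writing
$\delta_l(x)=\delta(x,2^l)$, we get
\begin{equation}\label{Jsum}
J_sh\le\sum_{l\in\Z}2^l\delta_l^s\le2J_sh .
\end{equation}
The next lemma is a pointwise form of the chaining argument in
\cite{H}.

\begin{lemma}\label{lem:pointwise}
Suppose that $u$ and $g$ are finite and satisfy \eqref{hajlasz} outside
the null set $N$. Let $h=|u|+g$ on $X\setminus N$ and $h=\infty$ on
$N$. Then $|u|\le CJ_sh$ on $X\setminus N$.
\end{lemma}

\begin{proof}
Fix $x\notin N$ and $m\in\Z$ with $h(x)\le2^m$, so that
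$\delta_m(x)=0$. Let $k\le m$ satisfy $\delta_k(x)<1$, and let
$\theta>0$. Put $y_m=x$, and for $k\le l<m$ choose $y_l$ with
$h(y_l)\le2^l$ and $d(x,y_l)\le\delta_l(x)+\theta$. Then
$|u(y_k)|\le2^k$ and
\[
|u(y_{l+1})-u(y_l)|\le2^{l+2}\big(2\delta_l(x)+2\theta\big)^s .
\]
Summing and letting $\theta\to0$, we get $|u(x)|\le2^k+CJ_sh(x)$. If
there is a least admissible $k$, then $\delta_{k-1}(x)=1$, and so
$2^k\le4J_sh(x)$. If there is not, let $k\to-\infty$.
\end{proof}

Let $M$ be the uncentered Hardy--Littlewood maximal operator. By
\eqref{growth},
$r^{-n}\int_{B(x,r)}|f|\le C_\mu\inf_{B(x,r)}Mf$. Integrating against
$r^{s-1}\,dr$ gives
\begin{equation}\label{IJ}
\int_{B(x,1/2)}\frac{|f(y)|}{d(x,y)^{n-s}}\,d\mu(y)\le CJ_s(Mf)(x).
\end{equation}
So the local estimate for the fractional integral follows from two
estimates, one for $M$ and one for $J_s$. By
Lemma~\ref{lem:pointwise}, the embedding needs only the second.

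\subsection*{The ball condition}
In the next two lemmas we assume \eqref{ball}, with $C_S\ge1$.

\begin{lemma}\label{lem:annuli}
If $r\le\rho<\rho'\le2r\le1$, then
\[
\|\chi_{B(x,\rho)}\|_\qq\le
C\Big(\frac r{\rho'-\rho}\Big)^{s+D/\nu}r^{-s}\|\chi_{B(x,\rho')}\|_\pp .
\]
\end{lemma}

\begin{proof}
Let $t=(\rho'-\rho)/2$. Cover $B(x,\rho)$ by at most $C(r/t)^D$ balls
of radius $t$ centered in it. Their doubles lie in $B(x,\rho')$. Apply
\eqref{ball} to each ball and add the $\nu$-th powers.
\end{proof}

From now on we write $\phi(x,r)=\|\chi_{B(x,r)}\|_\qq$.

\begin{lemma}\label{lem:decay}
There is $\kappa>0$ such that
$\phi(x,\rho)\le2(\rho/r)^\kappa\phi(x,r)$ for all $x\in X$ and
$0<\rho\le r\le1$.
\end{lemma}

\begin{proof}
Let $\tau=\phi(x,r)$, $r_j=K^{-j}r$ and $B_j=B(x,r_j)$, where $K\ge2$
will be chosen. Suppose that $\phi(x,r_N)>\tau/2$. For $0\le j<N$ we
have $B_N\subset\frac12B_j$. By \eqref{ball}, Lemma~\ref{lem:holder}
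and \eqref{growth},
\[
\frac\tau2\le Cr_j^{-s}\big(\|\chi_{B_{j+1}}\|_\pp
+\|\chi_{B_j\setminus B_{j+1}}\|_\pp\big)
\le C_1K^{-s}\tau+C_1\|\chi_{B_j\setminus B_{j+1}}\|_\qq ,
\]
where $C_1\ge1$ does not depend on $K$. Fix $K$ with
$C_1K^{-s}\le1/4$. Then \eqref{normmod} gives
$\int_{B_j\setminus B_{j+1}}\tau^{-q}\ge(4C_1)^{-q_+}$. These annuli
are disjoint and $\int_{B_0}\tau^{-q}=1$, so $N\le(4C_1)^{q_+}$.

Hence, if we fix an integer $N>(4C_1)^{q_+}$, then
$\phi(x,K^{-N}r)\le\phi(x,r)/2$ for all $r\le1$. Iteration gives the
lemma.
\end{proof}

\section{Proof of the embedding theorem on metric spaces}\label{sec:main}

The substance of Theorem~\ref{thm:main} is that (1) implies (2). We
assume \eqref{ball} in the first two subsections, and we set
\[
\epsilon=\eta p_-\in(0,1),\qquad
\Lambda_B=\frac{r^s}{\|\chi_{4B}\|_\pp}\quad\text{for }B=B(x,r).
\]
Thus $\int_{4B}(ar^{-s})^p\le1$ exactly when $a\le\Lambda_B$.

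\subsection*{The estimate on one ball}
The following lemma converts \eqref{ball} into a modular inequality
that is valid at every height $a\le\Lambda_B$ and improves as $a$
decreases.

\begin{lemma}\label{lem:key}
If $B$ is a ball of radius $r\le1/5$ and $0\le a\le\Lambda_B$, then
\[
\int_B\big(a^{1-\epsilon}\Lambda_B^\epsilon\big)^q
\le C\int_{4B}(ar^{-s})^p .
\]
\end{lemma}

\begin{proof}
We may assume $a>0$. Write $\Lambda=\Lambda_B$, $T=\Lambda/a\ge1$ and
\[
\lambda=a^{1-\epsilon}\Lambda^\epsilon=aT^\epsilon=\Lambda T^{\epsilon-1}.
\]
For a constant $K\ge1$ to be chosen, split $2B$ into the sets
\[
H=\{y\in2B:\Lambda^{q(y)}r^n>K\},\qquad L=2B\setminus H,
\]
and put $\ell=\|\Lambda r^{-s}\chi_L\|_\pp\le1$. We first show that for
a suitable $K$,
\begin{equation}\label{dg}
\|\Lambda\chi_B\|_\qq\le C\ell^{1-\epsilon}.
\end{equation}

Let $B_i=(1+2^{-i})B$ and $b_i=\|\Lambda\chi_{B_i}\|_\qq/C_S$, $i\ge0$.
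The sequence $b_i$ is non-increasing, and $b_0\le1$ by \eqref{ball}
applied to $2B$. By the definition of $H$ and \eqref{normmod},
\[
Kr^{-n}\mu(B_i\cap H)\le\int_{B_i}\Lambda^q\le Cb_i^{q_-}.
\]
Since $\eta q_-\ge\epsilon$, Lemma~\ref{lem:holder} now gives
\[
\|\Lambda r^{-s}\chi_{B_i\cap H}\|_\pp
\le C\big(r^{-n}\mu(B_i\cap H)\big)^\eta b_i
\le CK^{-\eta}b_i^{1+\epsilon}.
\]
Therefore, by Lemma~\ref{lem:annuli}, there is $A\ge2$, independent of
$K$, such that
\begin{equation}\label{recursion}
b_{i+1}\le A^{i+1}\big(\ell+K^{-\eta}b_i^{1+\epsilon}\big),\qquad i\ge0 .
\end{equation}
Let $Z=A^{1/\epsilon}$ and fix $K$ by $K^\eta=2AZ$. If $b_i\le Z^{-i}$
and $2\ell\le(AZ)^{-(i+1)}$, then \eqref{recursion} yields
\[
b_{i+1}\le\tfrac12Z^{-(i+1)}+\frac{A^{i+1}}{2AZ}\,Z^{-i}A^{-i}=Z^{-(i+1)} .
\]
If $\ell=0$, it follows that $b_i\to0$, and \eqref{dg} holds.
Otherwise, let $i\ge0$ be the first index with $2\ell>(AZ)^{-(i+1)}$.
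Since $AZ=Z^{1+\epsilon}$ and $\ell\le1$,
\[
b_i\le Z^{-i}\le Z(2\ell)^{1/(1+\epsilon)}\le2Z\ell^{1-\epsilon}.
\]
As $B\subset B_i$, this proves \eqref{dg}.

We now estimate the integral of $\lambda^q$ on $L$. There
$\lambda^qr^n\le KT^{-(1-\epsilon)q}$. Moreover,
$(1-\epsilon)\eta q\ge(1-\epsilon)\eta q_-=\epsilon$. So by
\eqref{identity},
\begin{equation}\label{Lpart}
\lambda^q\le K(ar^{-s})^p\,T^{p(\epsilon-(1-\epsilon)\eta q)}
\le K(ar^{-s})^p\qquad\text{on }L.
\end{equation}

It remains to consider $B\cap H$. If $H\ne\emptyset$, then $\Lambda>1$,
so $\Lambda^{q(y)}$ is an increasing function of $p(y)$. Thus, if
$t=\inf_H\pp$, then $\pp\le t$ on $L$ and $\qq\ge t/(1-\eta t)$ on $H$.
Since $\epsilon\le\eta t$, we have $(1-\epsilon)\qq\ge t$ on $H$. By
\eqref{dg}, $\|\lambda\chi_B\|_\qq\le C(\ell/T)^{1-\epsilon}$. On the
other hand, $\|ar^{-s}\chi_L\|_\pp=\ell/T\le1$. Two applications of
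\eqref{normmod} give
\[
\int_{B\cap H}\lambda^q\le C(\ell/T)^t\le C\int_L(ar^{-s})^p .
\]
Together with \eqref{Lpart}, this completes the proof.
\end{proof}

\subsection*{Summation over balls}

\begin{prop}\label{prop:sum}
Let $\{B_i\}$ be a countable family of balls with radii $r_i\le1/5$.
Suppose that for each $j\in\Z$, every point lies in at most $m$ of the
balls with $2^{-j-1}<r_i\le2^{-j}$. If $a_i\ge0$ and
\[
\sum_i\int_{4B_i}(a_ir_i^{-s})^p\le1,
\]
then $\big\|\sum_ia_i\chi_{B_i}\big\|_\qq\le Cm$.
\end{prop}

\begin{proof}
Write $\Lambda_i=\Lambda_{B_i}$; by hypothesis $a_i\le\Lambda_i$. If
$x\in B_i$, then $B(x,r_i)\subset2B_i$ and $4B_i\subset B(x,5r_i)$. By
\eqref{ball}, Lemma~\ref{lem:holder} and \eqref{growth},
\[
c\,\phi(x,r_i)\le\Lambda_i^{-1}\le C\phi(x,5r_i).
\]
Hence, if $x\in B_i\cap B_k$ and $5r_k\le r_i$, Lemma~\ref{lem:decay}
gives $\Lambda_k\ge c(r_i/r_k)^\kappa\Lambda_i$. In particular, if
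$\Lambda_i$ and $\Lambda_k$ differ by at most a factor of $2$, then
$r_i$ and $r_k$ are comparable. It follows that for each $x\in X$ and
$l\in\Z$ there are at most $Cm$ indices $i$ with $x\in B_i$ and
$2^l\le\Lambda_i<2^{l+1}$.

Let $S(x)=\sup_ia_i^{1-\epsilon}\Lambda_i^\epsilon\chi_{B_i}(x)$, and
suppose that $0<S(x)<\infty$. If $x\in B_i$, then
\[
a_i\le\min\Big\{\Lambda_i,\
S(x)\big(S(x)/\Lambda_i\big)^{\epsilon/(1-\epsilon)}\Big\}.
\]
We use the first bound when $\Lambda_i\le S(x)$ and the second
otherwise. Summing two geometric series, we obtain
$\sum_ia_i\chi_{B_i}(x)\le CmS(x)$, and this is trivial if $S(x)$ is
$0$ or $\infty$. Finally, by Lemma~\ref{lem:key},
\[
\int_XS^q\le\sum_i\int_{B_i}\big(a_i^{1-\epsilon}\Lambda_i^\epsilon\big)^q\le C.
\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Assume (1), and let $h\ge0$ satisfy $\int_Xh^p\le1$. For each $j\ge3$
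choose a maximal $2^{-j}$-separated subset of $X$, and take the balls
of radius $2^{-j}$ centered at its points. Let $\mathcal B$ be the
family of all these balls. Those of a given radius cover $X$, and their
dilates by $4$ have bounded overlap.

With $\delta_l$ as in \eqref{Jsum}, define
\[
\W_l=\{B(z,r)\in\mathcal B:5r<\delta_l(z)<13r\}.
\]
If $B\in\W_l$ has radius $r_B$ and $y\in4B$, then
$r_B<\delta_l(y)<17r_B$. In particular $h(y)>2^l$, and only boundedly
many radii occur at a given $y$. Therefore,
\begin{equation}\label{overlap}
\sum_{B\in\W_l}\chi_{4B}\le C\chi_{\{h>2^l\}} .
\end{equation}
If $\delta_l(x)>0$, there is $r=2^{-j}$, $j\ge3$, with
$6r\le\delta_l(x)<12r$. Any ball in $\mathcal B$ of radius $r$ that
contains $x$ belongs to $\W_l$. So by \eqref{Jsum},
\[
J_sh\le12^s\sum_{B\in\mathcal B}a_B\chi_B,\qquad
a_B=r_B^s\sum_{l:\,B\in\W_l}2^l .
\]
Since $h$ is finite a.e., each non-empty sum defining $a_B$ has a
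largest term, and the sum is at most twice that term. Thus by
\eqref{overlap},
\[
\sum_{B\in\mathcal B}\int_{4B}(a_Br_B^{-s})^p
\le C\sum_{l\in\Z}\int_{\{h>2^l\}}2^{lp}\le C\int_Xh^p\le C .
\]
Proposition~\ref{prop:sum} gives $\|J_sh\|_\qq\le C$, and (2) follows
by homogeneity.

That (2) implies (3) is immediate from Lemma~\ref{lem:pointwise}.

Finally, assume (3). Given $B=B(z,r)$ with $r\le1$, let
\begin{equation}\label{bump}
u(x)=\max\big\{0,\min\{1,2-d(x,z)/r\}\big\}.
\end{equation}
Then $\chi_B\le u\le\chi_{2B}$ and
$|u(x)-u(y)|\le\min\{1,d(x,y)/r\}\le(d(x,y)/r)^s$. Hence
$r^{-s}\chi_{2B}$ is an $s$-gradient of $u$, and \eqref{ball} follows.
\qed

\subsection*{Proof of Corollary~\ref{cor:onesided}}
Let $B$ have radius $r\le1$. Choose $x\in B$ at which the hypothesis
holds and $p(x)\ge p_+(B)-1/\log(e/r)$. Since $B(x,r)\subset2B$,
Lemma~\ref{lem:freeze} gives $\|\chi_B\|_\qq\le Cr^{n/q(x)}$ and
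$\|\chi_{2B}\|_\pp\ge cr^{n/p(x)}$. This proves \eqref{ball}. \qed

\section{Uniform domains}\label{sec:uniform}

A domain $\Omega$ is \emph{uniform} if any $x,y\in\Omega$ can be joined
by a curve in $\Omega$ of length at most $C|x-y|$, each point $z$ of
which divides it into two arcs, the shorter of length at most
$Cd_\Omega(z)$. We use the following standard properties of bounded
uniform domains; see \cite{J} and \cite[Section~7.4]{DHHR}. In them
$x\in\Omega$ and $0<r,\theta\le1$.
\begin{itemize}
\item[(U1)] There is $z=z(x,r)\in\Omega\cap B(x,r)$ with
$d_\Omega(z)\ge c_1r$, where $0<c_1\le1$.
\item[(U2)] Consequently $\partial\Omega$ is porous, and for some
$\alpha>0$,
\[
|\{y\in\Omega\cap B(x,2r):d_\Omega(y)<\theta r\}|\le C\theta^\alpha r^n .
\]
\item[(U3)] If $d_\Omega(x),d_\Omega(y)\ge\theta r$ and
$|x-y|\le r/\theta$, then $x$ and $y$ are joined by a chain of at most
$C_\theta$ points $x_i\in\Omega$ with
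$|x_{i+1}-x_i|\le\min\{r,d_\Omega(x_i)/2\}$.
\item[(U4)] Let $\W$ be a Whitney decomposition of $\Omega$ with
$10\diam Q\le\dist(Q,\partial\Omega)\le C\diam Q$. There are
$Q_0\in\W$ and $K_0\geq 1$ such that each $Q\in\W$ is joined to $Q_0$
by a chain of distinct cubes of $\W$, consecutive ones touching, and
$Q\subset K_0P$ for every $P$ in the chain.
\end{itemize}
By \eqref{intLH}, the points in (U3) satisfy
\begin{equation}\label{chain}
|p(x)-p(y)|\le\frac{C_\theta}{\log(e/r)} .
\end{equation}
In this section all balls are intersected with $\Omega$. Condition (3)
of Theorem~\ref{thm:uniform} says that
$\phi(x,Kd_\Omega(x))\le C_Kd_\Omega(x)^{n/q(x)}$.

\subsection*{The necessary conditions}
To see that (1) implies (2), apply \eqref{sob} to the function
\eqref{bump}. This works on any open set.

Assume (2), and let $\omega(x,r)=r^{n/q(z(x,r))}$. For fixed $r\le1$
the number $S=\sup_x\phi(x,r)/\omega(x,r)$ is finite; we claim that it
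is bounded independently of $r$. By \eqref{chain},
$\omega(x',r)\le C\omega(x,r)$ if $|x-x'|<2r$. Covering $B(x,2r)$ by
boundedly many balls of radius $r$, we get
$\phi(x,2r)\le CS\omega(x,r)$.

Split $B(x,2r)$ into the set $E$ where $d_\Omega<\theta r$ and its
complement $F$. By \eqref{chain} and Lemma~\ref{lem:freeze},
$\|\chi_F\|_\pp\le C_\theta r\omega(x,r)$. By Lemma~\ref{lem:holder}
and (U2), $\|\chi_E\|_\pp\le C\theta^{\alpha/n}rS\omega(x,r)$. The ball
condition now yields
\[
S\le C_\theta+C\theta^{\alpha/n}S,
\]
and the claim follows by taking $\theta$ small. If $r=Kd_\Omega(x)\le1$,
then by \eqref{chain} $\omega(x,r)$ is comparable to
$d_\Omega(x)^{n/q(x)}$. If $Kd_\Omega(x)>1$, the bound in (3) is
trivial. So (2) implies (3).

Conversely, assume (3), and let $B=B(x,r)$ with $r\le1$. If
$d_\Omega(x)\ge2r$, then \eqref{ball} follows from \eqref{intLH} and
Lemma~\ref{lem:freeze}. Otherwise, $z=z(x,r)$ satisfies
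$c_1r\le d_\Omega(z)\le3r$. Since $B\subset B(z,2d_\Omega(z)/c_1)$, (3)
gives $\|\chi_B\|_\qq\le Cr^{n/q(z)}$. Since $B(z,c_1r/2)\subset2B$,
\eqref{intLH} and Lemma~\ref{lem:freeze} give
$\|\chi_{2B}\|_\pp\ge cr^{n/p(z)}$. Thus (2) holds.

\subsection*{The Sobolev inequality}
Assume (2) and (3), and let $\E(u)\le1$. We must show that
$\|u\|_\qq\le C$. For $P\in\W$ with center $x_P$ and side length
$\ell_P$, put
\[
\tau_P=\fint_{2P}|\nabla u|,\qquad
B_P=B(x_P,r_P),\qquad r_P=K_0\sqrt n\,\ell_P .
\]
The cubes $2P$ lie in $\Omega$ and have bounded overlap. If $P$ and
$P'$ touch, the Poincar\'e inequality gives
$|u_{2P}-u_{2P'}|\le C(\ell_P\tau_P+\ell_{P'}\tau_{P'})$. By (U4),
almost everywhere in $\Omega$,
\begin{equation}\label{whitney}
|u|\le|u_{2Q_0}|+\sum_{Q\in\W}|u-u_{2Q}|\chi_Q
+C\sum_{P\in\W}\ell_P\tau_P\chi_{B_P}.
\end{equation}
The first term is bounded by a constant.

For the second term we use the Sobolev--Poincar\'e inequality for
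log-H\"older exponents \cite[Theorem~8.3.1]{DHHR}: on a cube $U$, if
$1\le p_-\le p_+<n$, then
$\|(u-u_U)\chi_U\|_\qq\le C\|\chi_U\nabla u\|_\pp$, where $C$ depends
only on $n$, $p_+$ and the log-H\"older constants of $\pp$ on $U$. By
\eqref{intLH} and the boundedness of $\Omega$, this holds uniformly for
$U=2Q$, $Q\in\W$. Since $\qq-\pp$ is bounded below by a positive
constant, we have $q_-(2Q)\ge p_+(2Q)$ for all but finitely many $Q$.
For these cubes \eqref{normmod} gives
$\int_Q|u-u_{2Q}|^q\le C\int_{2Q}|\nabla u|^p$. Summing, we see that
the second term in \eqref{whitney} has bounded norm.

In the third term, the finitely many cubes with $r_P>1/5$ contribute a
bounded function. For any other $P$, let $t=p_-(2P)$ and
$e_P=\int_{2P}(1+|\nabla u|^p)$. Then $\sum_Pe_P\le C$, and by Jensen's
inequality $\ell_P^n\tau_P^t\le e_P\le C$. By (3),
Lemma~\ref{lem:holder} and \eqref{intLH},
$\|\chi_{4B_P}\|_\pp\le C\ell_P^{n/t}$; that is,
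\[
\int_{4B_P}\ell_P^{-np/t}\le C .
\]
Where $\pp\le t$ we have $\tau_P^p\le1+\tau_P^t$. Where $\pp>t$ we have
\[
\tau_P^p=\big(\tau_P\ell_P^{n/t}\big)^p\ell_P^{-np/t}
\le Ce_P\,\ell_P^{-np/t}.
\]
Hence $\int_{4B_P}\tau_P^p\le Ce_P$. The balls $B_P$ of a given size
have bounded overlap, so Proposition~\ref{prop:sum}, with coefficients
$c\,\ell_P\tau_P$, bounds the norm of the third term. This completes
the proof of Theorem~\ref{thm:uniform}. \qed

\begin{example}\label{ex:radial}
Let $\Omega=\{0<|x|<1/e\}$, which is a uniform domain, and let
$q(x)=\exp\psi(\log\log(1/|x|))$, where $\psi\in C^2(\R)$ is periodic
and $e^\psi\ge n/(n-1)$. Since
$|\nabla p(x)|\le C/(|x|\log(1/|x|))$, condition \eqref{intLH} holds.
Substituting $|x|=e^{-L}$ and $|y|=e^{-t}$, we find that (3) is
equivalent to the boundedness, as $L\to\infty$, of
\[
\int_L^\infty\exp\Big(n\big(Le^{\psi(\log t)-\psi(\log L)}-t\big)\Big)\,dt .
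\]
If $\gamma=\max\psi'<1$, then
$Le^{\psi(\log t)-\psi(\log L)}\le L(t/L)^\gamma\le L+\gamma(t-L)$, and
the integral is bounded. Otherwise $\psi'(\log L)\ge1$ for arbitrarily
large $L$. For such $L$ and $L\le t\le L+\sqrt L$, Taylor's formula
gives $\psi(\log t)-\psi(\log L)\ge\log(t/L)-C/L$, so the integral is
at least $c\sqrt L$. Therefore \eqref{sob} holds if and only if
$\max\psi'<1$.
\end{example}

\section{Arbitrary open sets}\label{sec:cap}

We now prove Theorem~\ref{thm:cap}. Suppose that \eqref{isocap} holds.
Given $u\in W^{1,\pp}(\Omega)$ and $k\ge0$, let
$v_k=\min\{2^k,(2|u|-2^k)_+\}$. Then $v_k=2^k$ on
$F_k=\{|u|\ge2^k\}$, and almost everywhere
\[
v_k\le2^k\chi_{\{|u|>2^{k-1}\}},\qquad
|\nabla v_k|\le2|\nabla u|\chi_{\{2^{k-1}<|u|<2^k\}} .
\]
Hence $\sum_k\capa(F_k,2^k)\le\sum_k\E(v_k)\le C\E(u)$. If $\E(u)$ is
small enough, \eqref{isocap} applies to every $F_k$, and
\[
\int_\Omega|u|^q\le\int_{\{|u|<1\}}|u|^p+C\sum_{k\ge0}\int_{F_k}2^{kq}
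\le C+C\sum_{k\ge0}\beta_k .
\]
By homogeneity we get \eqref{sob}.

Conversely, assume \eqref{sob}. We claim that there is $C_1$ such that
for every finite set $I$ of indices $k\ge0$ and all sets $F_k$,
\begin{equation}\label{glue}
\sum_{k\in I}\capa(F_k,2^k)\le2\quad\Longrightarrow\quad
\sum_{k\in I}\int_{F_k}2^{kq}\le C_1 .
\end{equation}
Indeed, choose non-negative $v_k$ with $v_k\ge2^k$ on $F_k$ and
$\sum_{k\in I}\E(v_k)\le3$, and let $v=\max_{k\in I}v_k$. Then
$\E(v)\le3$ and $\sum_{k\in I}2^{kq}\chi_{F_k}\le2v^q$, so
\eqref{glue} follows from \eqref{sob}.

Let $\beta_k\ge0$ be the supremum of $\int_F2^{kq}-C_1\capa(F,2^k)$
over all $F$ with $\capa(F,2^k)\le1$. Consider finitely many distinct
indices $k$, and for each a set $F_k$ of this kind for which the
difference is positive. If the capacities had sum greater than $2$,
some subfamily would have sum in $(1,2]$. The corresponding integrals
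would then add up to more than $C_1$, contradicting \eqref{glue}. So
\eqref{glue} applies to the whole family. It follows that
$\sum_k\beta_k\le C_1$, which proves \eqref{isocap}.

Finally, \eqref{sob} always implies \eqref{weak}. Suppose that
\eqref{weak} holds and that $p(x)\le q(y)$ for $|x-y|<r_0$. Tile $\R^n$
by congruent cubes $Q_i$ with $\diam(2Q_i)<r_0$, and choose uniformly
Lipschitz functions $\chi_{Q_i}\le\zeta_i\le\chi_{2Q_i}$. Let
$v\ge2^k$ on $F$ and $\E(v)\le2$. If $t=p_+(\Omega\cap2Q_i)$, then by
\eqref{weak} and \eqref{normmod},
\[
\|2^k\chi_{F\cap Q_i}\|_\qq\le C\E(\zeta_iv)^{1/t}\le C .
\]
Since $\qq\ge t$ on $\Omega\cap Q_i$, we get
$\int_{F\cap Q_i}2^{kq}\le C\E(\zeta_iv)$. Summing over $i$ gives
\eqref{isocap} with $\beta_k=0$. The hypothesis on $\pp$ holds for
uniformly continuous exponents because $\inf(\qq-\pp)>0$, and it holds
when $n=2$ because then $\pp<2\le\qq$. \qed

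\section{The failure of Maz'ya's criterion}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Since $n\ge3$, we
can fix $1<a<b<n$ such that $b>a^*=na/(n-a)$. The domain will consist
of small rooms attached to a box through many tiny windows. The
exponent will equal $a$ in the upper half of each room and $b$ at the
scale of its windows. Exponents that vary on a doubly logarithmic scale,
as this one does, go back to Lerner \cite{L05}.

\subsection*{The exponent}
Let $\sigma>0$ be small. We construct numbers
$R_k>D_k>\rho_k>R_{k+1}$, $k\ge1$, and a locally Lipschitz function
$P:(0,\infty)\to[a,b]$ such that $P=b$ on $[1/e,\infty)$,
\[
|P'(t)|\le\frac\sigma{t\log(1/t)}\quad\text{for a.e. }0<t<1/e,
\]
$P=a$ on $[R_k/2,R_k]$, and $P=b$ on $[\rho_k/4,D_k]$. The bound on
$P'$ is not integrable at $0$, so $P$ can pass between $a$ and $b$ on
$(t',t)$ once $t'$ is small enough.

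Start with a small $R_1$. Given $R_k$, choose $D_k$ small with
$R_k/D_k$ an integer, and define $N_k$, $\lambda_k$ and $\rho_k$ by
\begin{equation}\label{param}
N_k=(R_k/D_k)^{n-1},\qquad\lambda_k=R_k^{1-n/a},\qquad
N_k\rho_k^{n-b}\lambda_k^b=1 .
\end{equation}
Then $(\rho_k/D_k)^{n-b}=(D_k/R_k)^{b-1}R_k^{n(b/a-1)}$, so we may
assume that $\rho_k\le D_k/8$. Finally, choose $R_{k+1}<\rho_k/4$ so
small that $P$ can return to $a$ and $\lambda_{k+1}\ge2\lambda_k$.

Let $0\le\zeta\le1$ be Lipschitz, compactly supported and equal to $1$
on $[-2,2]^n$. For $x_n\ne0$ define
\[
p(x)=b+\zeta(x)\big(P(|x_n|)-b\big).
\]
For every cube $Q$ with center $x_Q$ and side length $\ell\le1/10$,
there is $p_Q\in[a,b]$ such that
\begin{equation}\label{osc}
|p(x)-p_Q|\log(1/\ell)\le C+\sigma\log^+(\ell/|x_n|),\qquad x\in Q.
\end{equation}
Indeed, by the bound on $P'$ we may take $p_Q=p(x_Q)$ if the distance
from $Q$ to $\{x_n=0\}$ is at least $\ell$, and
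$p_Q=b+\zeta(x_Q)(P(\ell)-b)$ otherwise.

Let $w(\cdot)$ be any of the exponents $\pp$, $p'(\cdot)$, $\qq$, each
of which is a Lipschitz function of $\pp$, and let $w_Q$ be the value
corresponding to $p_Q$. If $\sigma$ is small enough, \eqref{osc} gives
$|Q|^{-w(x)/w_Q}\le C|Q|^{-1}\max\{1,\ell/|x_n|\}^{1/2}$ on $Q$, and so
\begin{equation}\label{cube}
\|\chi_Q\|_{w(\cdot)}\le C|Q|^{1/w_Q}.
\end{equation}
For larger cubes \eqref{cube} holds with $p_Q=b$, since $\pp=b$ outside
a bounded set. In particular,
$\|\chi_Q\|_\pp\|\chi_Q\|_{p'(\cdot)}\le C|Q|$ for all cubes. By a
theorem of Kopaliani \cite{K} (see also \cite[Theorem~4.52]{CF}), this
condition implies that $M$ is bounded on $L^\pp(\R^n)$, provided
$1<p_-\le p_+<\infty$ and $\pp$ is constant outside a ball.

The ball condition also holds on $\R^n$. Given a ball $B$ of radius
$r\le1/20$, let $Q$ be the circumscribed cube. By \eqref{osc} and
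Lemma~\ref{lem:freeze}, applied to the part of $B$ where
$|x_n|\ge r/4$, we have $\|\chi_B\|_\pp\ge cr^{n/p_Q}$. Together with
\eqref{cube} this gives \eqref{ball}, which is trivial for
$1/20<r\le1$. Let $I_1f=|\cdot|^{1-n}*f$. By \eqref{IJ} and
Theorem~\ref{thm:main},
\begin{equation}\label{hls}
\|\chi_{[-2,2]^n}I_1f\|_\qq\le C\|f\|_\pp
\quad\text{if $f$ vanishes outside }[-2,2]^n .
\end{equation}

\subsection*{The domain}
Let
\[
Q_0=(-1,1)^{n-1}\times(-1,0),\qquad
Q_k=(2R_k,3R_k)\times(0,R_k)^{n-1}.
\]
Divide the face of $Q_k$ lying in $\{x_n=0\}$ into $N_k$ cubes of
dimension $n-1$ and side length $D_k$. Let $W_{k,i}(t)$ be the open
$n$-dimensional cube of side length $t$ with the same center as the
$i$-th of them, and call $W_{k,i}=W_{k,i}(\rho_k)$ a window. Define
\[
\Omega=Q_0\cup\bigcup_{k\ge1}\Big(Q_k\cup\bigcup_iW_{k,i}\Big).
\]
This is a bounded domain. For $Q=Q_k$ we have $p_Q=a$, so by
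\eqref{cube},
\begin{equation}\label{room}
\|\lambda_k\chi_{Q_k}\|_\qq\le C,\qquad
\|\lambda_k\chi_{Q_k}\|_\pp\le CR_k .
\end{equation}

\subsection*{The weak type inequality}
Let $\E(u)\le1$ and $f=|\nabla u|\chi_\Omega$. Then $\|f\|_{L^a}\le C$
and $|u_{Q_0}|\le C$. If $U$ is $Q_0$, a room or a window, the
classical potential estimate on convex sets gives
$|u-u_U|\le CI_1f$ a.e.\ in $U$. Therefore,
\begin{equation}\label{split}
|u|\le C+CI_1f+\sum_{k\ge1}|u_{Q_k}|\chi_{Q_k}\qquad\text{a.e. in }\Omega .
\end{equation}
We claim that $|u_{Q_k}|\le C\lambda_k$. Fix $k$, and omit it from the
notation for $R$, $D$, $\rho$, $N$ and the windows. Half of each window
lies in $Q_k$ and half in $Q_0$, so
$|u_{Q_k}-u_{Q_0}|\le C\fint_{W_i}I_1f$ for every $i$. Averaging over
$i$, we get
\[
|u_{Q_k}|\le C+C\sum_tA(t),\qquad
A(t)=\frac1N\sum_it^{1-n}\int_{W_i(t)}f ,
\]
where $t$ runs over the numbers $2^j\rho$, $j\ge0$. There are three
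ranges of $t$.

If $t\le D$, the sets $G_i=W_i(t)\cap\{t/4<x_n<t/2\}$ are disjoint and
$\pp=b$ on them. Since $M$ is bounded on $L^\pp$, we have
$\sum_i\int_{G_i}(Mf)^b\le C$. By H\"older's inequality,
\[
A(t)\le\frac{Ct}N\sum_i\fint_{G_i}Mf\le C(Nt^{n-b})^{-1/b}.
\]
By \eqref{param}, these terms add up to at most $C\lambda_k$.

If $D<t\le R$, the cubes $W_i(t)$ have overlap at most $C(t/D)^{n-1}$,
and their union has measure at most $CtR^{n-1}$. Hence
$A(t)\le CR^{1-n}(tR^{n-1})^{1-1/a}$, and these terms add up to at most
$CR^{1-n/a}=C\lambda_k$.

If $t>R$, then $A(t)\le Ct^{1-n/a}$, and again the sum is at most
$C\lambda_k$. This proves the claim.

By \eqref{hls}, the first two terms in \eqref{split} have bounded norm
in $L^\qq(\Omega)$. By the claim, the third term is at most $CG$, where
$G=\sum_k\lambda_k\chi_{Q_k}$. For any $\lambda>0$, \eqref{room} and
the inequality $\lambda_{k+1}\ge2\lambda_k$ give
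\[
\int_{\{G\ge\lambda\}}\lambda^q
\le\sum_{k:\,\lambda_k\ge\lambda}\frac\lambda{\lambda_k}
\int_{Q_k}\lambda_k^q\le C .
\]
Thus \eqref{weak} holds.

\subsection*{The strong type inequality}
Choose locally Lipschitz functions $0\le\psi_k\le1$ on $\Omega$ such
that $\psi_k=1$ on $Q_k$ and its windows, $\psi_k=0$ outside
$Q_k\cup\bigcup_iW_{k,i}(2\rho_k)$, and $|\nabla\psi_k|\le C/\rho_k$.
Their supports are disjoint and form a locally finite family in
$\Omega$. Let
\[
u=\sum_{k\ge1}k^{-1/a^*}\lambda_k\psi_k .
\]
The gradient of $u$ vanishes outside $Q_0$. Since $\pp\le b$ and
$b>a^*$, \eqref{param} gives
\[
\int_{Q_0}\big(|u|^p+|\nabla u|^p\big)
\le C\sum_kN_k\rho_k^n\Big(1+k^{-b/a^*}\frac{\lambda_k^b}{\rho_k^b}\Big)
\le C\sum_k\big(R_k^n+k^{-b/a^*}\big)<\infty .
\]
By \eqref{room}, the integral of $|u|^p$ over the rooms is finite as
well. So $u\in W^{1,\pp}(\Omega)$. On the other hand, $\qq=a^*$ on the
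upper half of $Q_k$, and $R_k^n\lambda_k^{a^*}=1$. Therefore,
\[
\int_\Omega|u|^q\ge\sum_{k\ge1}\frac1{2k}=\infty .
\]
Since $q_+<\infty$, this means that $u\notin L^\qq(\Omega)$, and
Theorem~\ref{thm:counter} is proved. \qed

\end{document}
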